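# Gordon's inequalities for complex Gaussian matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Gordon's escape theorem and Chevet's inequality for complex Gaussian matrices and arbitrary subsets of the sphere. The coefficients are the sharp ones from the real case, and the additive error is an absolute constant. We also show that in any Lipschitz min-max problem, convex or not, a complex $m\times n$ Gaussian matrix can be replaced by a real $2m\times 2n$ one, with an error $O((mn)^{1/8})$. The proofs rest on a dimension-free bound for the second derivative of a convex function in the direction of its symplectic gradient.

**Mathematics Subject Classification.** Primary: 60G15, 60B20. Secondary: 60E15, 52A22, 46B09.

**Keywords.** Gaussian comparison, complex random matrices, escape through a mesh, min-max theorem, Gaussian width.

## 1. Introduction and results

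The comparison inequalities of Chevet [Ch] and Gordon [Go1], [Go2] bound an extremal problem for a real Gaussian matrix by a problem that contains only two Gaussian vectors. They lose no multiplicative constant, and so they locate thresholds in convex geometry and signal recovery exactly, see [DS], [St], [TOH]. In communications and quantum information the natural matrices are complex, and for these the covariance condition behind the inequalities is false. It has therefore been usual to study a real model instead, as in [TXH], or to treat the complex one by special methods, as in [AS], section 6.2. The purpose of this paper is to prove the inequalities for complex matrices, with no assumption on the sets involved.

We regard $\mathbb C^n$ as $\mathbb R^{2n}$, write $J$ for multiplication by $i$, and put
$$x\cdot x'=\operatorname{Re}\sum_k\bar x_kx_k',\qquad \omega(x,x')=Jx\cdot x'.$$
Convexity and derivatives always refer to the real structure. A complex vector or matrix is *standard Gaussian* if the real and imaginary parts of all its entries are independent $N(0,1)$ variables. Throughout, the following objects are independent:

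- $g\in\mathbb C^n$, $h\in\mathbb C^m$ and the complex $m\times n$ matrix $G$, all standard Gaussian;
- a real $2m\times 2n$ matrix $R$ with independent $N(0,1)$ entries, viewed as a real-linear map $\mathbb C^n\to\mathbb C^m$;
- a real $N(0,1)$ variable $\zeta$.

All index sets are non-empty. Set
$$a_m=\mathbb E|h|,\qquad w(S)=\mathbb E\sup_{x\in S}g\cdot x .$$
If $X$ is a 1-Lipschitz function of independent $N(0,1)$ variables, then $\operatorname{Var}X\le1$ and
$$\mathbb P[\pm(X-\mathbb EX)\ge u]\le e^{-u^2/2},\qquad u\ge0,\tag{1.1}$$
see [Le]. In particular $\sqrt{2m-1}\le a_m\le\sqrt{2m}$.

For a subset $S$ of the unit sphere, Gordon's theorem [Go2] says that the means of $\inf_S|Rx|$ and $\sup_S|Rx|$ lie between $a_m-w(S)$ and $a_m+w(S)$. Our main result is the complex version.

**Theorem 1.1.** *For all $m,n\ge1$ and every subset $S$ of the unit sphere in $\mathbb C^n$,*
$$a_m-w(S)-250\le\mathbb E\inf_{x\in S}|Gx|\le\mathbb E\sup_{x\in S}|Gx|\le a_m+w(S)+\frac92.\tag{1.2}$$

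The coefficient 1 of $w(S)$ cannot be improved, as the extreme singular values of $G$ show. Section 4 contains the proof of the lower bound. The upper bound follows by letting $y$ run over the whole sphere in the next theorem, a complex Chevet inequality, which we prove in section 2.

**Theorem 1.2.** *Let $U$ be any set of pairs of unit vectors $(x,y)\in\mathbb C^n\times\mathbb C^m$, and let $\psi:U\to\mathbb R$ be bounded. Then*
$$\mathbb E\sup_U\,[y\cdot Gx+\psi(x,y)]\le\mathbb E\sup_U\,[g\cdot x+h\cdot y+\psi(x,y)]+\frac92.\tag{1.3}$$

At the price of a larger error we can compare $G$ with $R$ in both directions, and for a much wider class of problems.

**Theorem 1.3.** *Let $S$ be a subset of the unit ball in $\mathbb C^n$. For $j$ in an arbitrary index set let $x_j\in S$, and let $\Phi_j:\mathbb C^m\to\mathbb R$ be 1-Lipschitz, with $\inf_j\Phi_j(0)>-\infty$. Then*
$$\Bigl|\mathbb E\inf_j\Phi_j(Gx_j)-\mathbb E\inf_j\Phi_j(Rx_j)\Bigr|\le14\bigl(\sqrt{2m}\,w(S)\bigr)^{1/4}\le17(mn)^{1/8}.\tag{1.4}$$

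The proof is in section 3. Both infima satisfy (1.1). The natural scale of such problems is $(m+n)^{1/2}$, while the error is $O((m+n)^{1/4})$. Hence every limit theorem on the natural scale for the value of the real problem carries over to the complex one.

To see the difficulty, note that
$$\mathbb E[(y\cdot Gx)(y'\cdot Gx')]=(x\cdot x')(y\cdot y')+\omega(x,x')\omega(y,y'),\tag{1.5}$$
whereas for $R$ the last term is absent. For unit vectors, the covariance of $y\cdot Gx+\zeta$ minus that of $g\cdot x+h\cdot y$ is therefore
$$(1-x\cdot x')(1-y\cdot y')+\omega(x,x')\omega(y,y').\tag{1.6}$$
The classical argument needs (1.6) to be non-negative. But if $x'=e^{i\alpha}x$ and $y'=e^{-i\alpha}y$ with $0<\alpha<\pi/2$, it equals $(1-\cos\alpha)^2-\sin^2\alpha<0$.

We will show that $\omega(x,x')$ is small on average for the pairs that actually compete for the optimum. For a symmetric matrix $K$ write
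$$K[v]=v\cdot Kv,\qquad\sigma(K)=\operatorname{Tr}(J^TKJK).$$

**Proposition 1.4.** *Let $f:\mathbb C^n\to\mathbb R$ be convex and $C^2$, and let $L>0$. With $\nabla f$ and $K=\nabla^2f$ evaluated at $g$,*
$$\mathbb E\bigl[K[J\nabla f]\,;\,|\nabla f|\le L\bigr]\le\frac94L^3,\qquad\mathbb E\bigl[\sigma(K)\,;\,|\nabla f|\le L\bigr]\le4L^2.\tag{1.7}$$

The point is that $n$ does not appear. By contrast, $\mathbb E\operatorname{Tr}K$ can be of order $\sqrt n$ for a convex 1-Lipschitz function. The proof, in section 5, is a change of variables along the direction $J\nabla f$. It uses a functional form of the fact that the characteristic rays of a convex hypersurface do not meet, which underlies Tabachnikov's dual billiard map [Ta]. Curvature in this direction also occurs in the work of Chaidez and Edtmair on the Ruelle invariant [CE].

Let us compare with earlier results. When $S$ is the whole sphere, (1.2) concerns singular values, and sharp bounds come from the exact eigenvalue distribution, see [HT], [AS]. Collins and Yamagishi [CY] obtain a Sudakov–Fernique comparison for the spectral edges of matrix-valued GUE sums. For general $S$, chaining methods as in [KM] give (1.2) with an unspecified multiple of $w(S)$, which does not determine thresholds. The universality theorems of Oymak and Tropp [OT] need independent entries, but in the real form of $G$ each Gaussian variable occurs twice.

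Extensions of Gordon's inequality to other real models are given in [ABGVH] and, for matrix variables, in [M1] and [M2]. The closest to the present work is [M1]. It also meets overlaps that are not symmetric, and treats them by a perturbation and the synchronization mechanism from vector spin glasses, see Panchenko [Pa]. That mechanism is a statement about limits. We use Proposition 1.4 in its place, and this is what makes a bounded error possible. To our knowledge Theorems 1.1–1.3 are new.

We give two consequences. For a closed convex cone $C\subseteq\mathbb C^n$ let $\delta(C)=\mathbb E|\Pi_Cg|^2$ be its statistical dimension, where $\Pi_C$ is the nearest point projection. Amelunxen, Lotz, McCoy and Tropp [ALMT] showed that the kernel of a real Gaussian matrix stops meeting $C$ when the number of rows passes $\delta(C)$. For complex matrices the transition is at $2m=\delta(C)+O(\sqrt n)$.

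**Corollary 1.5.** *Let $1\le m<n$, $u\ge0$ and $\delta=\delta(C)$.*

*(i) If $\sqrt{2m}\ge\sqrt\delta+251+u$, then $\mathbb P[C\cap\ker G=\{0\}]\ge1-e^{-u^2/2}$.*

*(ii) If $\sqrt{2n-2m}\ge\sqrt{2n-\delta}+251+u$, then $\mathbb P[C\cap\ker G=\{0\}]\le e^{-u^2/2}$.*

*Proof.* In (i) we may assume $C\ne\{0\}$. The set $S$ of unit vectors in $C$ has $w(S)\le\mathbb E|\Pi_Cg|\le\sqrt\delta$. By (1.2), $\mathbb E\inf_S|Gx|\ge u$, and (1.1) applies.

For (ii) put $V=\ker G$. By unitary invariance, $V^\perp$ has the law of the kernel of a standard Gaussian $(n-m)\times n$ matrix. The polar cone has $\delta(C^\circ)=2n-\delta$, since $g$ is the orthogonal sum of its projections on $C$ and $C^\circ$. So by (i), with probability at least $1-e^{-u^2/2}$,
$$(C+V)^\circ=C^\circ\cap V^\perp=\{0\}.$$
Then the convex set $C+V$ is dense, and hence equal to $\mathbb C^n$. Suppose that also $C\cap V=\{0\}$. For $c\in C$ write $-c=c'+v$ with $c'\in C$, $v\in V$. Then $c+c'\in C\cap V$, so $-c\in C$. Thus $C$ is a real subspace complementary to $V$, and $\delta=2m$. This contradicts the hypothesis. ∎

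No invariance of $C$ under multiplication by $i$ is needed. The corollary gives the threshold for recovery from complex Gaussian measurements with any convex regularizer, by taking $C$ to be a descent cone as in [ALMT]. The case of the complex $\ell^1$ norm was studied by message passing in [MAYB].

Next, let $S\subset\mathbb C^n$ and $T\subset\mathbb C^m$ be compact subsets of the unit balls, let $\psi$ be continuous on $S\times T$, and set
$$P(Z)=\min_{x\in S}\max_{y\in T}\,[y\cdot Zx+\psi(x,y)],$$
$$A=\min_{x\in S}\max_{y\in T}\,[\,|y|\,g\cdot x+|x|\,h\cdot y+\psi(x,y)].$$

**Corollary 1.6.** *We have $\mathbb EP(G)\ge\mathbb EA-18(mn)^{1/8}$. If $S$ and $T$ are convex, and $\psi$ is convex in $x$ and concave in $y$, then $|\mathbb EP(G)-\mathbb EA|\le18(mn)^{1/8}$.*

*Proof.* The real min-max theorem, [Go1], [TOH], states that
$$\min_S\max_T\,[y\cdot Rx+|x||y|\zeta+\psi(x,y)]$$
stochastically dominates $A$. Hence $\mathbb EP(R)\ge\mathbb EA-1$. In the convex case we argue as in [St], [TOH]. We exchange the minimum and the maximum in $P(R)$ and apply the same theorem to $-P(R)$, with the roles of $x$ and $y$ reversed. Since $\max\min\le\min\max$, this gives $\mathbb EP(R)\le\mathbb EA+1$. Now use Theorem 1.3 with $\Phi_x(z)=\max_{y\in T}[y\cdot z+\psi(x,y)]$. ∎

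**Remark 1.7.** We have not optimized the numerical constants. We do not know whether the additive constants in (1.2) and (1.3) can be removed, or whether the exponent in (1.4) is best possible.

## 2. The Gibbs measure

**2.1 Interpolation.** Let $I$ be a finite set and $\beta>0$. For real numbers $H_j$, $j\in I$, put
$$\operatorname{min}_\beta H=-\frac1\beta\log\sum_{j\in I}e^{-\beta H_j}.$$
This differs from $\min_jH_j$ by at most $\beta^{-1}\log|I|$. We write $\langle\,\cdot\,\rangle$ for the average over independent indices $j,k$, each drawn with probability proportional to $e^{-\beta H_j}$. The following is the standard Gaussian interpolation formula, compare [Ka], [Cha].

**Lemma 2.1.** *Let $(Z_j^0)_{j\in I}$ and $(Z_j^1)_{j\in I}$ be independent centered Gaussian families of vectors in $\mathbb R^d$. Put*
$$D_{jk}=\mathbb E[Z_j^1(Z_k^1)^T]-\mathbb E[Z_j^0(Z_k^0)^T],$$
*and assume that $D_{jj}=0$ for all $j$. Let $\Psi_j$ be $C^2$ with bounded first and second derivatives. Set $Z_j^t=\sqrt t\,Z_j^1+\sqrt{1-t}\,Z_j^0$, $H_j=\Psi_j(Z_j^t)$ and $v_j=\nabla\Psi_j(Z_j^t)$. Then, for $0<t<1$,*
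$$\frac d{dt}\mathbb E\operatorname{min}_\beta H=\frac\beta2\,\mathbb E\langle v_j\cdot D_{jk}v_k\rangle.\tag{2.1}$$

*Proof.* Let $B_{jk}$ be the block of second derivatives of $\operatorname{min}_\beta H$ with respect to $Z_j^t$ and $Z_k^t$. By Gaussian integration by parts, the left side of (2.1) is $\frac12\sum_{j,k}\mathbb E\operatorname{Tr}(D_{jk}^TB_{jk})$. The terms with $j=k$ vanish. For $j\ne k$ we have $B_{jk}=\beta p_jp_kv_jv_k^T$, where $p_j$ are the Gibbs probabilities. ∎

**2.2 The overlap estimate.** The next lemma controls the last term in (1.5) and (1.6).

**Lemma 2.2.** *Let $\Phi_j:\mathbb C^m\to\mathbb R$, $j\in I$, be $C^2$ with bounded second derivatives and $|\nabla\Phi_j|\le1$. Let $\tau>0$, $H_j=\Phi_j(\tau h)$ and $y_j=\nabla\Phi_j(\tau h)$.*

*(i) If all the $\Phi_j$ are affine, then*
$$\beta\,\mathbb E\langle\omega(y_j,y_k)^2\rangle\le\frac9{2\tau}+\frac4{\beta\tau^2}.\tag{2.2}$$

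*(ii) If all eigenvalues of all the Hessians $\nabla^2\Phi_j$ are everywhere at most $1/(2\tau\sqrt{2m})$, then*
$$\beta\,\mathbb E\langle\omega(y_j,y_k)^2\rangle\le\frac{76}\tau+\frac{16}{\beta\tau^2}.\tag{2.3}$$

We derive it from Proposition 1.4 in section 5. In each application the index $j$ carries two vectors, $x_j\in\mathbb C^n$ and $y_j\in\mathbb C^m$. We then write
$$\Omega_x=\beta\,\mathbb E\langle\omega(x_j,x_k)^2\rangle,\qquad\Omega_y=\beta\,\mathbb E\langle\omega(y_j,y_k)^2\rangle.$$
By the Cauchy–Schwarz inequality,
$$\beta\,\mathbb E\langle|\omega(x_j,x_k)\omega(y_j,y_k)|\rangle\le\sqrt{\Omega_x\Omega_y}.\tag{2.4}$$

*Proof of Theorem 1.2.* The graph of $\psi$ is separable, so by monotone convergence we may take $U=\{(x_j,y_j);\,j\in I\}$ finite. Use Lemma 2.1 with $d=1$ and
$$Z_j^1=y_j\cdot Gx_j+\zeta,\qquad Z_j^0=g\cdot x_j+h\cdot y_j,\qquad\Psi_j(z)=-z-\psi(x_j,y_j).$$
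Then $D_{jk}$ is given by (1.6). It vanishes for $j=k$, and its first term is non-negative. Hence $F(t)=\mathbb E\operatorname{min}_\beta H$ satisfies $F'(t)\ge-\frac12\sqrt{\Omega_x\Omega_y}$.

Given $G$, $h$ and $\zeta$, the number $H_j$ is an affine function of $\sqrt{1-t}\,g$ with gradient $-x_j$. So $\Omega_x$ obeys (2.2) with $\tau=\sqrt{1-t}$. The same holds for $\Omega_y$, using $h$ in place of $g$. Thus
$$F'(t)\ge-\frac9{4\sqrt{1-t}}-\frac2{\beta(1-t)}.$$
Integrate over $[0,t_0]$ with $t_0<1$, let $\beta\to\infty$, and then let $t_0\to1$. Since $\int_0^1(1-t)^{-1/2}dt=2$, we obtain (1.3). ∎

## 3. Comparison with the real matrix

Here we prove Theorem 1.3. The two matrices are interpolated directly, after we have added two small Gaussian vectors to which Lemma 2.2 can be applied.

Write $P(Z)=\inf_j\Phi_j(Zx_j)$ and $w=w(S)$. The functions $Z\mapsto\Phi_j(Zx_j)$ are uniformly Lipschitz on a separable space, so a countable subfamily has the same infimum. By monotone convergence we may take the index set finite. If $w=0$, then $S$ is a single point $x$, and $Gx$ and $Rx$ have the same law. So assume $w>0$.

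Let $r>0$. The Moreau envelope
$$\Phi_j^r(z)=\inf_u\Bigl[\Phi_j(z+u)+\frac{|u|^2}{2r}\Bigr]$$
is 1-Lipschitz and lies between $\Phi_j-r/2$ and $\Phi_j$. Moreover $\Phi_j^r(z)-|z|^2/(2r)$ is an infimum of affine functions of $z$, and hence concave. Convolve $\Phi_j^r$ with a smooth probability density supported in the ball of radius $r/2$. This gives a smooth function $\tilde\Phi_j$, with bounded second derivatives, such that
$$|\tilde\Phi_j-\Phi_j|\le r,\qquad|\nabla\tilde\Phi_j|\le1,\qquad\nabla^2\tilde\Phi_j\le r^{-1}\mathrm{Id}.\tag{3.1}$$

Let $\epsilon>0$ and $\tau=r/(2\sqrt{2m})$, and define
$$\tilde P(Z)=\mathbb E_{g,h}\min_j\,[\tilde\Phi_j(Zx_j+\tau h)+\epsilon\,g\cdot x_j].$$
We have $\tau\,\mathbb E|h|\le r/2$, $\mathbb E\min_jg\cdot x_j\ge-w$, and $\mathbb E[g\cdot x_j]=0$ for each $j$. Therefore
$$-\frac{3r}2-\epsilon w\le\tilde P(Z)-P(Z)\le\frac{3r}2\tag{3.2}$$
for every $Z$.

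Now apply Lemma 2.1, conditionally on $g$ and $h$, with
$$Z_j^1=Gx_j,\qquad Z_j^0=Rx_j,\qquad\Psi_j(z)=\tilde\Phi_j(z+\tau h)+\epsilon\,g\cdot x_j .$$
Put $y_j=\nabla\tilde\Phi_j(Z_j^t+\tau h)$. By (1.5), $D_{jj}=0$ and
$$y_j\cdot D_{jk}y_k=\omega(x_j,x_k)\omega(y_j,y_k).$$
After averaging over $g$ and $h$, the function $F(t)=\mathbb E\operatorname{min}_\beta H$ satisfies $|F'(t)|\le\frac12\sqrt{\Omega_x\Omega_y}$.

Given $G$, $R$ and $h$, Lemma 2.2(i) applies to the vector $\epsilon g$. Given $G$, $R$ and $g$, Lemma 2.2(ii) applies to $\tau h$, by (3.1) and the choice of $\tau$. Hence, uniformly in $t$ as $\beta\to\infty$,
$$\Omega_x\le\frac9{2\epsilon}+O(\beta^{-1}),\qquad\Omega_y\le\frac{152\sqrt{2m}}r+O(\beta^{-1}).$$
Integrate over $t$, let $\beta\to\infty$, and use (3.2). The result is
$$|\mathbb EP(G)-\mathbb EP(R)|\le3r+\epsilon w+\Bigl(\frac{171\sqrt{2m}}{\epsilon r}\Bigr)^{1/2}.\tag{3.3}$$
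Choose $r=(\sqrt{2m}\,w)^{1/4}$ and $\epsilon=3r/w$. The right side of (3.3) becomes $(6+\sqrt{57})r<14r$. This is the first inequality in (1.4), and the second follows from $w\le\sqrt{2n}$. ∎

## 4. Proof of the escape theorem

We turn to the lower bound in (1.2). Theorem 1.3 gives it only with an error that grows with $m$, because of the smoothing and the added vectors. We avoid the added vectors by interpolating with $g$ and $h$, as in section 2. The norm needs smoothing only near the origin. The probability of coming close to the origin is then estimated by the inequality we are proving, with its best constant.

By monotone convergence it is enough to consider finite sets. Fix $m$, write $a=a_m$, and define
$$d_m=\sup\Bigl(a-w(S)-\mathbb E\min_{x\in S}|Gx|\Bigr),\tag{4.1}$$
where the supremum is over all $n$ and all finite subsets $S$ of the unit sphere in $\mathbb C^n$. A single point gives the value 0, so $0\le d_m\le a$. We must show that $d_m\le250$. Sets with $w(S)>a$ give negative values in (4.1), so fix $S=\{x_j;\,j\in I\}$ with $w(S)\le a$.

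Let $\phi(s)=(3+6s^2-s^4)/8$ for $0\le s\le1$ and $\phi(s)=s$ for $s\ge1$. For $r>0$ put $N_r(z)=r\phi(|z|/r)$, $z\in\mathbb C^m$. On $[0,1]$,
$$\phi'(s)=\frac{3s-s^3}2,\qquad\phi''(s)=\frac{3(1-s^2)}2,\qquad\phi(s)-s\phi'(s)=\frac38(1-s^2)^2.$$
It follows that $N_r$ is $C^2$, that $|z|\le N_r(z)\le|z|+3r/8$, and that
$$|\nabla N_r|\le1,\qquad0\le\nabla^2N_r\le\frac3{2r}\mathrm{Id},\qquad0\le\frac{\partial N_r}{\partial r}(z)\le\frac38\,1_{\{|z|<r\}}.\tag{4.2}$$

For $0\le t<1$ set
$$r=r(t)=\frac a4(1-t),\qquad z_j=\sqrt t\,Gx_j+\sqrt{1-t}\,h,\qquad y_j=\nabla N_r(z_j),$$
$$H_j=N_r(z_j)+\sqrt t\,\zeta+\sqrt{1-t}\,g\cdot x_j,\qquad F(t)=\mathbb E\operatorname{min}_\beta H.$$
For fixed $r$ this is the setting of Lemma 2.1, with $Z_j^1=(Gx_j,\zeta)$, $Z_j^0=(h,g\cdot x_j)$ and $v_j=(y_j,1)$. We have $D_{jj}=0$ because $|x_j|=1$. Including the dependence of $r$ on $t$, we find
$$F'(t)=\frac\beta2\mathbb E\bigl\langle(1-x_j\cdot x_k)(1-y_j\cdot y_k)+\omega(x_j,x_k)\omega(y_j,y_k)\bigr\rangle+r'(t)\,\mathbb E\Bigl\langle\frac{\partial N_r}{\partial r}(z_j)\Bigr\rangle .$$
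Since $|y_j|\le1$, the first product is non-negative. By (2.4) and (4.2),
$$F'(t)\ge-\frac12\sqrt{\Omega_x\Omega_y}-\frac38|r'(t)|\,\mathbb P[\min_j|z_j|<r].\tag{4.3}$$
The next two lemmas estimate the terms on the right.

**Lemma 4.1.** *For each $t_0<1$,*
$$\limsup_{\beta\to\infty}\ \frac12\int_0^{t_0}\sqrt{\Omega_x\Omega_y}\,dt\le153.\tag{4.4}$$

*Proof.* Lemma 2.2(i), applied to $\sqrt{1-t}\,g$ with the other variables fixed, gives
$$\Omega_x\le\frac9{2\sqrt{1-t}}+O(\beta^{-1}).$$
For $\Omega_y$ let $\tau=(1-t)/17$, and write
$$\sqrt{1-t}\,h=\tau h'+\sqrt{1-t-\tau^2}\,h''$$
with independent standard Gaussian vectors $h'$, $h''$. Since $a\ge\sqrt m$ and $12\sqrt2<17$,
$$\frac3{2r}=\frac6{a(1-t)}\le\frac1{2\tau\sqrt{2m}}.$$
By (4.2) we can therefore apply Lemma 2.2(ii) to $\tau h'$, given $G$, $g$, $h''$ and $\zeta$. This yields
$$\Omega_y\le\frac{1292}{1-t}+O(\beta^{-1}).$$
Both error terms are uniform on $[0,t_0]$. So the left side of (4.4) is at most
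$$\frac12\sqrt{5814}\int_0^1(1-t)^{-3/4}dt=2\sqrt{5814}<153.\qquad∎$$

**Lemma 4.2.** *We have*
$$\int_0^1|r'(t)|\,\mathbb P[\min_j|z_j|<r(t)]\,dt\le d_m+\sqrt{\pi/2}.\tag{4.5}$$

*Proof.* The $z_j$ are the images, under the standard Gaussian $m\times(n+1)$ matrix $(G,h)$, of the unit vectors $(\sqrt t\,x_j,\sqrt{1-t})\in\mathbb C^{n+1}$. The set of these vectors has width $\sqrt t\,w(S)\le\sqrt t\,a$. By the definition (4.1),
$$\mathbb E\min_j|z_j|\ge(1-\sqrt t)a-d_m\ge2r-d_m.$$
Since $\min_j|z_j|$ is a 1-Lipschitz function of the entries of $(G,h)$, inequality (1.1) gives
$$\mathbb P[\min_j|z_j|<r]\le\exp\bigl(-\tfrac12(r-d_m)_+^2\bigr).$$
The integral of the right side over $0<r<\infty$ is $d_m+\sqrt{\pi/2}$. ∎

Now integrate (4.3) over $[0,t_0]$, let $\beta\to\infty$, and then let $t_0\to1$. At $t=0$,
$$\mathbb E\min_jH_j=\mathbb EN_{a/4}(h)-w(S)\ge a-w(S),$$
and $\mathbb E\min_jH_j\to\mathbb E\min_j|Gx_j|$ as $t\to1$. By (4.4) and (4.5),
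$$a-w(S)-\mathbb E\min_j|Gx_j|\le153+\frac38\bigl(d_m+\sqrt{\pi/2}\bigr).$$
Taking the supremum over $S$, we get $d_m\le154+\frac38d_m$. Since $d_m$ is finite, $d_m<250$. ∎

## 5. The curvature estimate

It remains to prove Proposition 1.4 and Lemma 2.2. We need two facts about $\sigma$. If $A$ and $B$ are positive semidefinite, then
$$\sigma(A+B)=\sigma(A)+2\operatorname{Tr}(J^TAJB)+\sigma(B).\tag{5.1}$$
Each term is the trace of a product of two positive semidefinite matrices, and so is non-negative. In particular $\sigma$ is increasing on positive semidefinite matrices.

Secondly, $A^{1/2}JA^{1/2}$ is antisymmetric. Its eigenvalues $\pm i\nu_l$ satisfy $2\sum_l\nu_l^2=\sigma(A)$. Hence
$$\det(\mathrm{Id}\pm JA)=\det(\mathrm{Id}\pm A^{1/2}JA^{1/2})=\prod_l(1+\nu_l^2)\ge\frac12\sigma(A).\tag{5.2}$$

**Lemma 5.1.** *Let $u:\mathbb C^n\to\mathbb R$ be convex and $C^1$, and assume that $u$ is $C^2$ on an open set containing the Borel set $E$. Put $T_\pm(p)=p\pm J\nabla u(p)$. If a Borel set $E'$ contains both $T_+(E)$ and $T_-(E)$, then*
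$$\frac12\,\mathbb E\Bigl[\sigma(\nabla^2u(g))\,e^{-|\nabla u(g)|^2/2}\,;\,g\in E\Bigr]\le\mathbb P[g\in E'].\tag{5.3}$$

*Proof.* We first check that $T_\pm$ is injective. Suppose $T_\pm(p)=T_\pm(p')$. Then $p-p'=\mp J(\nabla u(p)-\nabla u(p'))$, and so
$$(p-p')\cdot(\nabla u(p)-\nabla u(p'))=0.$$
The left side is the sum of the non-negative number $u(p')-u(p)-\nabla u(p)\cdot(p'-p)$ and the same expression with $p$ and $p'$ exchanged. Both must vanish. Therefore $p'$ minimizes $z\mapsto u(z)-\nabla u(p)\cdot z$. This gives $\nabla u(p')=\nabla u(p)$, and then $p=p'$.

Let $\gamma$ be the density of $g$. The change of variables formula and (5.2) give
$$\frac12\int_E\sigma(\nabla^2u(p))\,\gamma(T_\pm(p))\,dp\le\int_{E'}\gamma(z)\,dz.$$
Average over the two signs and use
$$\frac{\gamma(p+v)+\gamma(p-v)}2=\gamma(p)e^{-|v|^2/2}\cosh(p\cdot v)\ge\gamma(p)e^{-|v|^2/2}.\qquad∎$$

*Proof of Proposition 1.4.* Replacing $f$ by $f/L$, we may take $L=1$. Let $B=\{|\nabla f|\le1\}$, which we may assume non-empty. Lemma 5.1 with $u=f$, $E=B$ and $E'=\mathbb C^n$ gives $\mathbb E[\sigma(K);\,g\in B]\le2\sqrt e<4$. This is the second estimate in (1.7).

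For the first, define
$$f_1(z)=\sup_{p\in B}\,[f(p)+\nabla f(p)\cdot(z-p)].$$
This function is 1-Lipschitz, is at most $f$, and equals $f$ on $B$. Fix $\lambda,b>0$. For $c\in\mathbb R$ put
$$u=\frac\lambda2(f-c)_+^2,\qquad s=\lambda(f-c),\qquad E_c=B\cap\{0<s<b\}.$$
The function $u$ is convex and $C^1$. On the open set $\{s>0\}$,
$$\nabla u=s\nabla f,\qquad\nabla^2u=sK+\lambda\nabla f(\nabla f)^T.$$
Keeping only the middle term in (5.1), we see that on this set
$$\frac12\sigma(\nabla^2u)\ge\lambda s\,K[J\nabla f].\tag{5.4}$$

If $p\in E_c$, then $T_\pm(p)-p$ is orthogonal to $\nabla f(p)$ and has length less than $b$. Consequently
$$c<f(p)\le f_1(T_\pm(p))\le f(p)+b<c+\frac b\lambda+b .$$
Lemma 5.1 and (5.4) now give
$$\mathbb E\Bigl[\lambda se^{-s^2/2}K[J\nabla f]\,;\,g\in E_c\Bigr]\le\mathbb P\Bigl[c<f_1(g)<c+b+\frac b\lambda\Bigr].\tag{5.5}$$

Integrate (5.5) over $c\in\mathbb R$ and use Tonelli's theorem. The right side gives $b+b/\lambda$. On the left, for fixed $g\in B$, the integral in $c$ produces the factor $\int_0^bse^{-s^2/2}ds=1-e^{-b^2/2}$. Letting $\lambda\to\infty$ we obtain
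$$\mathbb E\bigl[K[J\nabla f]\,;\,g\in B\bigr]\le\frac b{1-e^{-b^2/2}}.$$
For $b=8/5$ the right side is less than $9/4$. ∎

*Proof of Lemma 2.2.* Let $\mu=\langle y_j\rangle$, $\eta_j=y_j-\mu$ and $\Sigma=\langle\eta_j\eta_j^T\rangle$. In the decomposition
$$\omega(y_j,y_k)=\omega(\eta_j,\eta_k)+\omega(\eta_j,\mu)-\omega(\eta_k,\mu)$$
the three terms are orthogonal with respect to $\langle\,\cdot\,\rangle$. Hence
$$\langle\omega(y_j,y_k)^2\rangle=\sigma(\Sigma)+2\Sigma[J\mu].\tag{5.6}$$

Write $M=2m$. Let $\kappa=0$ in case (i) and $\kappa=1/(2\sqrt M)$ in case (ii), and put
$$f(h)=\frac\kappa2|h|^2+\frac1{\beta\tau}\log\sum_je^{-\beta\Phi_j(\tau h)}.$$
Differentiating, and using the hypothesis on the Hessians, we get
$$\nabla f=\kappa h-\mu,\qquad K=\nabla^2f=\kappa\,\mathrm{Id}-\tau\langle\nabla^2\Phi_j(\tau h)\rangle+\beta\tau\Sigma\ \ge\ \beta\tau\Sigma.\tag{5.7}$$
Thus $f$ is convex. By (5.6) and the monotonicity of $\sigma$,
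$$\beta\langle\omega(y_j,y_k)^2\rangle\le\frac2\tau K[J\mu]+\frac{\sigma(K)}{\beta\tau^2}.\tag{5.8}$$
In case (i) we have $\nabla f=-\mu$ and $|\mu|\le1$. Then (2.2) follows from (5.8) and Proposition 1.4 with $L=1$.

In case (ii) consider first the event $E=\{|h|\le2\sqrt M\}$, on which $|\nabla f|\le2$. Since $K\ge0$,
$$K[J\mu]\le2K[J\nabla f]+2\kappa^2K[Jh].$$
By rotation invariance, $\mathbb E[f(e^{i\theta}h);E]$ does not depend on $\theta$. Taking the second derivative at $\theta=0$ gives
$$\mathbb E[K[Jh];E]=\mathbb E[h\cdot\nabla f;E]\le2\sqrt M.$$
Together with Proposition 1.4 for $L=2$, this shows that
$$\mathbb E[K[J\mu];E]\le36+M^{-1/2}\le37,\qquad\mathbb E[\sigma(K);E]\le16.$$
So by (5.8),
$$\beta\,\mathbb E[\langle\omega(y_j,y_k)^2\rangle;E]\le\frac{74}\tau+\frac{16}{\beta\tau^2}.\tag{5.9}$$

On the complement of $E$ a cruder estimate is enough. We have $|\omega(y_j,y_k)|=|\omega(y_j,y_k-y_j)|\le|y_k-y_j|$, so by (5.7),
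$$\beta\langle\omega(y_j,y_k)^2\rangle\le2\beta\operatorname{Tr}\Sigma\le\frac2\tau\Delta f.\tag{5.10}$$
Put $h'=\sqrt2\,h$. We use $\Delta f\ge0$, the bound $1_{E^c}\le e^{|h|^2/4-M}$, and Gaussian integration by parts. They give
$$\mathbb E[\Delta f(h);E^c]\le e^{-M}2^{M/2}\,\mathbb E[(\Delta f)(h')]=\frac12e^{-M}2^{M/2}\,\mathbb E[h'\cdot\nabla f(h')].$$
By (5.7) the last expectation is at most $2\kappa M+\sqrt{2M}=(1+\sqrt2)\sqrt M$. Hence
$$\mathbb E[\Delta f(h);E^c]\le\frac{1+\sqrt2}2\sqrt M\Bigl(\frac{\sqrt2}e\Bigr)^M\le1.$$
By (5.10), the event $E^c$ contributes at most $2/\tau$. Adding this to (5.9) proves (2.3). ∎
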